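\documentclass[letterpaper,prl,aps,twocolumn]{revtex4}

\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}

\begin{document}

\title{The electrical determination of spin--coupling distributions from\\
spin Rabi oscillation at paramagnetic defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inverse problem of pulsed electrically detected magnetic resonance (pEDMR) is solved exactly for the spin pair model. When the Rabi pulse is
divided into three phase cycled segments and applied to a double quantum echo, the Fourier transform of the detected charge yields, through an
explicit formula, the joint distribution of the two Larmor frequencies, the exchange coupling and the dipolar coupling of the pairs. This holds at
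a single microwave field of any strength, for all coupling strengths and without a model of the disorder. Only the common sign of the two couplings
remains open. No pulse sequence can find it in an unpolarized ensemble, whereas any spin polarization reveals it. It is also shown that two
segments are insufficient, and that with more segments the distribution stays unique when recombination rates and microwave fields are distributed
in an unknown way. The results are theoretical.
\end{abstract}

\maketitle

\section{Introduction}
Magnetic resonance identifies a semiconductor defect by its Land\'e factor. How the defect takes part in recombination is reflected by other
quantities, namely the exchange coupling $J$ and the dipolar coupling $D$ to its partner spin. Pulsed electrically detected magnetic resonance
(pEDMR) is sensitive to both. Boehme and Lips~\cite{source} detected the spin--Rabi oscillation of $\mathrm{P_b}$ centers at the
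Si/$\mathrm{SiO_2}$ interface in this way and classified the pairs by a factor $\kappa$ in the Rabi frequency, which equals $1/2$, $1/\sqrt2$ or
$1$ in three limits of the coupling. For the two processes they observed, the ratio of these factors was $1.3(3)$, which is compatible with both
$1$ and $\sqrt2$.

Since then, electrical detection has reached the coherent readout of single spins in silicon nanostructures~\cite{Morello,Pla}, and the Rabi signal
of pairs with given couplings has become well understood. It was calculated numerically for increasingly general
pairs~\cite{Rajevac,Gliesche,Limes} and analytically for negligible coupling~\cite{Glenn1} and for strong exchange~\cite{Glenn2}. The latter work
also contains the general secular equation. Less is known about the opposite direction, from the signal to the couplings. In a real sample, both
Larmor frequencies as well as $J$ and $D$ vary from pair to pair, and only an ensemble average is measured. Couplings have therefore been estimated
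by comparing Rabi spectra with simulations for assumed values or distributions~\cite{Limes,Schooten,Moeser}, or by double resonance when the
partners are spectrally separate~\cite{Suckert}. To our knowledge, there has been neither an inversion formula for the joint distribution nor a
proof that electrical measurements determine it. Uniqueness is known for ensembles of uncoupled spins with distributed Larmor frequencies and
driving fields~\cite{Chen}.

In the following, such a formula is derived. The three limiting values of $\kappa$ are replaced by the full distribution of all four pair
parameters, and it is shown that no other pulse sequence can reveal more about an unpolarized ensemble. The advance concerns the information gained
from electrically detected Rabi oscillation. It does not lower the number of spins needed, and no measurement or simulation is reported.

\section{Theoretical background}
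We use the spin pair model~\cite{KSM,Boe6} in the form of Ref.~\cite{Glenn2}. Two spins $a$ and $b$ with $s=1/2$ have the Larmor frequencies
$\omega_0\pm\Delta$. They are driven at frequency $\omega$ with phase $\varphi$ and strength $\Omega=\gamma B_1>0$. With $\hbar=1$,
$\mathbf S=\mathbf S_a+\mathbf S_b$ and $\delta=\omega_0-\omega$, the rotating frame Hamiltonian is
\begin{align}
H={}&\delta S_z+\Delta(S_a^z-S_b^z)+\Omega(S_x\cos\varphi+S_y\sin\varphi)\nonumber\\
&-J\,\mathbf S_a\!\cdot\mathbf S_b-D\,(3S_a^zS_b^z-\mathbf S_a\!\cdot\mathbf S_b).
\label{ham}
\end{align}
The steady state consists of the long lived triplets $T_\pm$, and the integrated current transient counts the pairs that have left them. With
$\Pi=\ket{T_+}\bra{T_+}+\ket{T_-}\bra{T_-}$, a pulse sequence with propagator $U$ thus gives the charge
\begin{equation}
Q=\Tr\big[MU\rho^SU^\dagger\big],\quad \rho^S=\tfrac12\Pi,\quad M=1-\Pi
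\label{charge}
\end{equation}
per pair. The ensemble is described by a density $n(\omega_0,x)$ with $x=(\Delta,J,D)$, in which each pair is weighted with its detection
efficiency. The partners are labeled such that $\Delta>0$; at $\Delta=0$ the singlet decouples and $J$ has no effect. We assume only that $n$ is
Lipschitz continuous and has bounded support. The map $(J,D)\to(-J,-D)$ will be called reversal, and $n_s$ and $n_a$ denote the parts of $n$ that
are even and odd under it. Recombination during the sequence is neglected at first and included later.

Consider a pair with $\delta=0$ and count energies from that of $T_\pm$. Of the two states
\begin{equation}
\ket e=\frac{\ket{T_+}+\ket{T_-}}{\sqrt2},\qquad \ket o=\frac{\ket{T_+}-\ket{T_-}}{\sqrt2},
\end{equation}
the second is dark at $\varphi=0$, which means $H\ket o=0$ for all $\Delta$, $J$ and $D$. This basis is familiar from simultaneously driven spin
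qubits~\cite{Yoo}. On the remaining states $e$, $T_0$ and $S$, the Hamiltonian is
\begin{equation}
L=\begin{pmatrix}0&\Omega&0\\ \Omega&E_0&\Delta\\ 0&\Delta&E_S\end{pmatrix},\qquad
\begin{aligned}E_0&=\tfrac32D,\\ E_S&=J+\tfrac12D.\end{aligned}
\label{L}
\end{equation}
Because $\Omega\Delta\neq0$, an eigenvector of $L$ is fixed by its first component. The eigenvalues $\lambda_1<\lambda_2<\lambda_3$ are therefore
distinct. Expansion of $\det(\lambda-L)$ gives their elementary symmetric functions
\begin{align}
\sigma_1&=\lambda_1+\lambda_2+\lambda_3=E_0+E_S,\nonumber\\
\sigma_2&=\lambda_1\lambda_2+\lambda_1\lambda_3+\lambda_2\lambda_3=E_0E_S-\Delta^2-\Omega^2,\nonumber\\
\sigma_3&=\lambda_1\lambda_2\lambda_3=-\Omega^2E_S .
\label{sigma}
\end{align}
These equations can be solved for the pair parameters:
\begin{align}
J&=-\frac13\Big(\sigma_1+\frac{4\sigma_3}{\Omega^2}\Big),\qquad D=\frac23\Big(\sigma_1+\frac{\sigma_3}{\Omega^2}\Big),\nonumber\\
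\Delta^2&=-\frac1{\Omega^4}\prod_{i<j}(\Omega^2+\lambda_i\lambda_j).
\label{inverse}
\end{align}
For the last line, note that the product equals $\Omega^6+\Omega^4\sigma_2+\Omega^2\sigma_1\sigma_3+\sigma_3^2$. Hence, $x$ corresponds one to one
to those ordered triples $\lambda$ for which this product is negative. Let
$V=(\lambda_2-\lambda_1)(\lambda_3-\lambda_1)(\lambda_3-\lambda_2)$. The Jacobian of $(\sigma_1,\sigma_2,\sigma_3)$ has the modulus $V$ with
respect to $\lambda$ and, by eqs.~\ref{L} and \ref{sigma}, the modulus $3\Omega^2\Delta$ with respect to $x$. Thus,
\begin{equation}
dx=d\Delta\,dJ\,dD=\frac{V}{3\Omega^2\Delta}\,d^3\lambda .
\label{jac}
\end{equation}

The motion during a pulse is described by the amplitude
\begin{equation}
u(\tau)=\bra e e^{-iL\tau}\ket e=\sum_{k=1}^3v_k\,e^{-i\lambda_k\tau}.
\label{u}
\end{equation}
For $\{i,j,k\}=\{1,2,3\}$, the projector on the $k$th eigenvector is
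$(L-\lambda_i)(L-\lambda_j)/[(\lambda_k-\lambda_i)(\lambda_k-\lambda_j)]$. With $\bra eL\ket e=0$, $\bra eL^2\ket e=\Omega^2$ and
eq.~\ref{inverse}, this yields
\begin{equation}
v_k=\frac{\Omega^2+\lambda_i\lambda_j}{(\lambda_k-\lambda_i)(\lambda_k-\lambda_j)},\quad
v_1v_2v_3=\frac{\Omega^4\Delta^2}{V^2}.
\label{weights}
\end{equation}
The $v_k$ are positive and add up to one. The product formula is a case of a known identity for tridiagonal matrices~\cite{DE}, and the recovery of
a single such matrix from the motion at its first site is known from spin chains~\cite{Burgarth}. Reversal turns $L$ into $-L$, up to the sign of
the basis vector $T_0$, and therefore $u(\tau)$ into $u(\tau)^*=u(-\tau)$.

The ordinary Rabi transient of the pair is
\begin{equation}
q(\tau)=\frac{1-|u(\tau)|^2}{2}=2\sum_{j<k}v_jv_k\sin^2\frac{(\lambda_k-\lambda_j)\tau}{2}.
\label{rabi}
\end{equation}
Its frequencies are only differences of the $\lambda_k$. Moreover, an ensemble average does not show which frequencies belong to the same pair. Both
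obstacles must be removed before eq.~\ref{inverse} can be used.

\section{A pEDMR experiment with a segmented Rabi pulse}
We use the dark state as a phase reference, which gives access to the $\lambda_k$ themselves, and let each pair nutate several times, which
correlates them. The tools are established ones: coherence selection by phase cycling~\cite{Bodenhausen}, double quantum ESR~\cite{Borbat}, phase
inverted nutation~\cite{Stoll} and electrical echo detection with a final projection pulse~\cite{Huebl}. All pulses have the same $\omega$ and
$\Omega$, and none needs to be hard or selective. The sequence has four steps:

(i) A pulse of length $\tau_0$ and phase $0$ is followed by a delay $t$.

(ii) A pulse of length $\tau_0'$ and phase $\phi$ is followed by a delay $t'$.

(iii) The Rabi pulse is applied. It consists of $m$ adjacent segments, labeled by real numbers $\tau_1,\dots,\tau_m$. Segment $j$ has the length
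$|\tau_j|$. Its phase is $0$ or $\pi$ if $\tau_j\ge0$, and $\pm\pi/2$ if $\tau_j<0$.

(iv) A pulse of length $\tau_0$ and phase $\psi$ is applied, and $Q$ is recorded.

The signal is the average
\begin{equation}
Z=\big\langle -i\,e^{-4i\phi}\sin(2\psi)\,Q\big\rangle
\label{cycle}
\end{equation}
over the nine values $\phi=2\pi l/9$, the four values $\psi=\pi/4+l\pi/2$ and the two phases of each segment. We now show that one pair contributes
\begin{equation}
Z=e^{-2i\delta(t-t')}\,\Phi(\delta,x),
\label{Z}
\end{equation}
wherein $\Phi$ does not depend on the delays, and that
\begin{align}
\Phi(0,x)&=h(x)\,\re\big[u(\tau_1)\cdots u(\tau_m)\big],\label{product}\\
h(x)&=\tfrac18\,q(\tau_0)^2\,|1-u(\tau_0')|^2 .\label{h}
\end{align}

An operator $X$ has the coherence order $p$ if $[S_z,X]=pX$. Here $|p|\le2$, and the orders $+2$ and $-2$ contain only the multiples of
$K=\ket{T_+}\bra{T_-}$ and of $K^\dagger$, respectively. Delays conserve $p$. They multiply $K$ by $e^{-2i\delta t}$ and $K^\dagger$ by
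$e^{2i\delta t'}$, whatever the couplings are. A pulse of phase $\varphi$ has the propagator $R_\varphi UR_\varphi^\dagger$, where
$R_\varphi=e^{-i\varphi S_z}$ and $U$ belongs to phase $0$. A transfer $p\to p'$ therefore carries the factor $e^{-i(p'-p)\varphi}$.

Consequently, the average over $\phi$ keeps only $p'-p\equiv-4$ modulo 9 in step (ii), and this is the transfer $K\to K^\dagger$. Equation~\ref{Z}
follows. Step (iv) must end in order $0$, since $M$ commutes with $S_z$. The average of $-i\sin(2\psi)e^{ip\psi}$ is $\pm1$ for $p=\pm2$ and zero
otherwise. Thus, only the coefficients of $K$ and $K^\dagger$ after the Rabi pulse are detected, with opposite signs.

Now let $\delta=0$. A pulse of phase $0$ obeys $U\ket o=\ket o$, $\bra oU=\bra o$ and $\bra eU\ket e=u$. Step (i) then creates $K$ with the
amplitude
\begin{equation}
\bra{T_+}U\rho^SU^\dagger\ket{T_-}=\tfrac14\big(|u(\tau_0)|^2-1\big)=-\tfrac12q(\tau_0).
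\label{first}
\end{equation}
Since $\bra{T_\mp}U\ket{T_\pm}=(u-1)/2$, step (ii) transfers $K$ to $K^\dagger$ with the amplitude $|1-u(\tau_0')|^2/4$. Since $MU\ket o=0$, step
(iv) detects both $K$ and $K^\dagger$ with the amplitude $\frac12\bra eU^\dagger MU\ket e=q(\tau_0)$. Let $X$ be the operator into which the phase
averaged Rabi pulse turns $K^\dagger$. The three amplitudes combine to
\begin{align}
\Phi(0,x)&=h\,\big(\bra{T_-}X\ket{T_+}-\bra{T_+}X\ket{T_-}\big)\nonumber\\
&=h\,(X_{eo}-X_{oe}).
\end{align}

Before the Rabi pulse, $X_{eo}=-X_{oe}=1/2$. For a segment with $\tau_j\ge0$, the state $o$ is dark at both phases. Because $R_\pi=1-2\Pi$, the
mean of $\bra eU$ and $\bra eR_\pi UR_\pi^\dagger$ is $\bra eU\Pi=u(\tau_j)\bra e$. The averaged segment therefore multiplies $X_{eo}$ by
$u(\tau_j)$ and $X_{oe}$ by $u(\tau_j)^*$, regardless of all other matrix elements. The rotation $R_{\pi/2}$ exchanges $e$ and $o$ up to a phase
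factor. Hence, a segment with $\tau_j<0$ multiplies $X_{eo}$ by $u(|\tau_j|)^*=u(\tau_j)$, and $X_{oe}$ by the conjugate. This proves
eq.~\ref{product}. Note that the $90^\circ$ phase shift makes negative nutation times available.

The pairs with $\delta=0$ are selected by integration over the echo. Let $Z(s)$ be the ensemble signal at $t-t'=s$, and let $\chi$ be a smooth even
window which equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. We define
\begin{align}
F_T&=\frac1\pi\int\chi(s/T)\,Z(s)\,ds,\\
F&=\int n(\omega,x)\,h(x)\,\re\big[u(\tau_1)\cdots u(\tau_m)\big]\,dx .
\label{F}
\end{align}
When $T$ exceeds the total length $\tau_p$ of all pulses,
\begin{equation}
|F_T-F|\le\frac{C}{T-\tau_p}\int\sup_{\omega_0}\Big|\frac{\partial n}{\partial\omega_0}\Big|\,dx
\label{error}
\end{equation}
with a constant $C$ that depends only on $\chi$. Thus, $F$ is measurable, and $T-\tau_p$ merely has to be large compared with the inverse
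inhomogeneous line width.

To prove eq.~\ref{error}, insert eq.~\ref{Z}. This gives $F_T=\iint g_T(\delta)\,n\,\Phi\,d\delta\,dx$ with $g_T(\delta)=Tg(T\delta)$,
$g(y)=\pi^{-1}\int\chi(s)e^{-2iys}ds$ and $\int g=1$. As $\|S_z\|=1$, the function $\Phi$ is entire in $\delta$ and obeys
$|\Phi|\le e^{2\tau_p|\im\,\delta|}$. By the Paley--Wiener theorem, it contains only Fourier components $e^{2i\delta s}$ with $|s|\le\tau_p$. Let
$n_1$ be the convolution of $n$ in $\omega_0$ with $g_{(T-\tau_p)/2}$. Then $n_1\Phi$ contains only components with $|s|\le T$, where the window is
1, so that $\int g_T\,n_1\Phi\,d\delta$ is exactly the value of $n_1\Phi$ at $\delta=0$. At each $x$, the remainder $n-n_1$ causes an error of at
most $(1+\int|g|)\sup|n-n_1|$. Finally, $|n-n_1|\le2(T-\tau_p)^{-1}\sup|\partial n/\partial\omega_0|\int|yg(y)|\,dy$.

\section{Theoretical results}
The main result concerns $m=3$. Let
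\begin{equation}
\tilde F(\nu)=\frac1{(2\pi)^3}\int F(\tau_1,\tau_2,\tau_3)\,e^{i\nu\cdot\tau}\,d^3\tau
\end{equation}
be the three dimensional Rabi spectrum, understood as a distribution. \emph{For every $\Omega>0$, and at every $x$ with $h(x)>0$,}
\begin{equation}
\boxed{\;n_s(\omega,\Delta,J,D)=\frac{3V}{\Omega^2\Delta\,h}\;\tilde F(\lambda_1,\lambda_2,\lambda_3)\;}
\label{main}
\end{equation}
\emph{wherein $(\Delta,J,D)$ and $\lambda_1<\lambda_2<\lambda_3$ are related by eq.~\ref{inverse}.} The prefactor is an explicit function of
$\lambda$ by eqs.~\ref{inverse}, \ref{u}--\ref{rabi} and \ref{h}. A sweep of $\omega$ supplies the fourth variable.

For the proof, recall that reversal leaves $h$ unchanged and conjugates $u$. In eq.~\ref{F}, one may therefore omit the real part if $n$ is replaced
by $n_s$. With eq.~\ref{u}, it follows that
\begin{align}
\tilde F(\nu)=\sum_{i,j,k}\int&dx\;n_s\,h\,v_iv_jv_k\nonumber\\
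&\times\delta(\nu_1-\lambda_i)\,\delta(\nu_2-\lambda_j)\,\delta(\nu_3-\lambda_k).
\label{spec}
\end{align}
Of these 27 terms, 21 have a repeated index and lie on the planes where two components of $\nu$ agree. The other six lie in the six open sectors
between these planes, one in each. In the sector $\nu_1<\nu_2<\nu_3$, only $(i,j,k)=(1,2,3)$ is present. There, eqs.~\ref{jac} and \ref{weights}
give
\begin{equation}
\tilde F(\lambda)=n_s\,h\;\frac{\Omega^4\Delta^2}{V^2}\;\frac{V}{3\Omega^2\Delta},
\end{equation}
which is eq.~\ref{main}.

The condition $h>0$ causes no loss of information. A zero of $h$ requires $|u|=1$ at $\tau_0$ or at $\tau_0'$. As all $v_k$ are positive, both gaps
$\lambda_2-\lambda_1$ and $\lambda_3-\lambda_2$ must then be multiples of $2\pi/\tau_0$, or both of $2\pi/\tau_0'$. This happens only on curves,
where $n_s$ follows by continuity. It does not happen at all if $\tau_0,\tau_0'<4\pi/(\lambda_3-\lambda_1)$.

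Equation~\ref{main} determines the relative sign of $J$ and $D$, but not the common sign. This limit is fundamental: \emph{With the steady state of
eq.~\ref{charge}, the signal of every pulse sequence depends on $n_s$ alone.} Let $\Theta$ be the antiunitary time reversal, which inverts both
spins. It changes the sign of the terms of eq.~\ref{ham} that are linear in the spins and keeps the coupling terms. Hence,
$\Theta e^{-iH\tau}\Theta^{-1}=e^{-i\bar H\tau}$, where $\bar H$ is the Hamiltonian of the reversed pair under the same excitation. This carries
over to any product of propagators. Since $\Theta$ commutes with $\Pi$ and $Q$ is real, a pair and its reversed pair give the same $Q$.

\emph{A spin polarization removes this ambiguity.} Let $\rho^S=(\Pi+\eta S_z)/2$ with a known $\eta\ne0$. Since
$S_z=\ket e\bra o+\ket o\bra e$, eq.~\ref{first} acquires the term $-\frac i2\eta\,\im\,u(\tau_0)$. Thus, $h$ becomes $h+i\eta h'$ with
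\begin{equation}
h'=\tfrac18\,q(\tau_0)\,|1-u(\tau_0')|^2\;\im\,u(\tau_0),
\end{equation}
which is odd under reversal. The even part of $nh'$ is $n_ah'$. Therefore, $\re\,F$ yields $n_s$ as before, and wherever $h'\ne0$, eq.~\ref{main}
yields $n_a$ when $F$ and $h$ are replaced by $\im\,F$ and $\eta h'$. Almost all pulse lengths give $h'\neq0$ at a given $x$, unless $u$ is real at
all times. In that case the eigenvalues are symmetric about zero, so that $J=D=0$ and $n_a$ vanishes anyway.

The number of segments cannot be reduced: \emph{If $n$ is positive on an open set, there are densities with a different $n_s$ which give, at the
same $\Omega$, $\tau_0$ and $\tau_0'$, the same $F$ for $m\le2$ and all $\omega$, $\tau_1$ and $\tau_2$.} To see this, write
$n\,h\,dx=f\,d^3\lambda$, so that
\begin{equation}
F(\tau_1,\tau_2)=\re\sum_{i,j}\int f\,v_iv_j\,e^{-i(\lambda_i\tau_1+\lambda_j\tau_2)}\,d^3\lambda .
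\label{two}
\end{equation}
Choose a smooth function $b(\omega_0,\lambda)\not\equiv0$ whose compact support lies where $nh>0$ and is disjoint from its reversed image. Add
$V^2\partial_{\lambda_1}^5\partial_{\lambda_2}^5\partial_{\lambda_3}^5b$ to $f$. For small $b$, the density stays nonnegative, and $n_s$ changes.
In each term of eq.~\ref{two}, some $\lambda_k$ is absent from the exponent. By eq.~\ref{weights}, $V^2v_iv_j$ is a polynomial of degree at most
four in $\lambda_k$. Five integrations by parts in $\lambda_k$ thus remove the added term. With $h$ replaced by 1, the same argument shows that the
average of the ordinary transient, eq.~\ref{rabi}, over the resonant pairs does not determine their couplings either.

Finally, we allow for recombination during the sequence and for an inhomogeneous $B_1$. Let the singlet and the triplets decay with the rates $k_S$
and $k_T$, so that $H$ acquires the term $-\frac i2[k_T+(k_S-k_T)\ket S\bra S]$~\cite{Haberkorn}, and let $Q$ still be given by eq.~\ref{charge}.
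Each pair now has its own seven parameters $(\omega_0,\Delta,J,D,\Omega,k_S,k_T)$. \emph{Let two ensembles be given by arbitrary finite measures on
a compact set of these parameters with $\Delta,\Omega>0$, and let $\tau_0$ and $\tau_0'$ be sufficiently short. If the ensembles give the same $Z$
for all $\omega$, $t$, $t'$, $m$ and $\tau_j$, then the even parts of the two measures agree.} The converse holds for every pulse sequence, because
$\Theta$ commutes with $\ket S\bra S$. The proof has three steps.

First, the derivation of eqs.~\ref{Z} and \ref{product} is repeated. The decay commutes with $S_z$ and does not couple $o$ to other states. After a
factor $e^{-k_T\tau/2}$ is taken out of each propagator, it only replaces $E_S$ in $L$ by $\tilde E_S=E_S-\frac i2(k_S-k_T)$. We define
$u(\tau)=\bra ee^{-iL\tau}\ket e$ for $\tau\ge0$ and $u(-\tau)=u(\tau)^*$. Then
\begin{align}
Z&=e^{-(k_T+2i\delta)t-(k_T-2i\delta)t'}\,\Phi(\delta),\nonumber\\
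\Phi(0)&=e^{-k_T\tau_p}\,h\,\re\big[u(\tau_1)\cdots u(\tau_m)\big],\\
h&=\tfrac1{32}\big(1-|u(\tau_0)|^2\big)\big\|Me^{-iL\tau_0}\ket e\big\|^2|1-u(\tau_0')|^2.\nonumber
\end{align}
Reversal turns $L$ into $-L^*$, up to the sign of $T_0$. It therefore still conjugates $u$ and keeps $h$. For short pulses, the ratio of $h$ to
$\Omega^8\tau_0^4\tau_0'^4/128$ tends to 1 uniformly on the compact set, so that $h>0$.

Second, the detuning is eliminated. Let $\mu$ be the difference of the two measures and $z=k_T+2i\omega_0$. The functions $e^{-zt-z^*t'}$ with
$t,t'\ge0$ span an algebra which contains the constants, is closed under conjugation and separates the values of $z$. By the Stone--Weierstrass
theorem, $\int G(z)\,\Phi(\omega_0-\omega)\,d\mu=0$ for every continuous $G$ and every $\omega$. Split $G$ by a partition of unity in $\omega_0$,
choose $\omega$ within the support of each piece, and add the results. Since $\Phi$ is uniformly continuous, refinement of the partition replaces
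$\Phi(\omega_0-\omega)$ by $\Phi(0)$. With $e^{-k_T\tau_p}$ absorbed into $G$, one finds
\begin{equation}
\int G(z)\,\re\big[u(\tau_1)\cdots u(\tau_m)\big]\,h\,d\mu=0 .
\label{sw}
\end{equation}

Third, for real $G$ the functions that multiply $h\,d\mu$ in eq.~\ref{sw} span a real algebra with unit, because
$2\,\re A\,\re B=\re(AB)+\re(AB^*)$. Suppose it does not separate two pairs. They then share $z$, $\re\,u(\tau)$ and, by the case $m=2$, all
products $\im\,u(\tau_1)\,\im\,u(\tau_2)$. Their functions $u$ are thus equal or conjugate, and after a reversal we may take them to be equal. For
large $\im\,\zeta$,
\begin{equation}
-i\int_0^\infty\! u(\tau)e^{i\zeta\tau}d\tau=
\bigg[\zeta-\frac{\Omega^2}{\zeta-E_0-\frac{\Delta^2}{\zeta-\tilde E_S}}\bigg]^{-1},
\end{equation}
and the expansion at large $\zeta$ fixes $\Omega^2$, $E_0$, $\Delta^2$ and $\tilde E_S$ in turn. The algebra therefore separates all pairs except
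those related by reversal. By the Stone--Weierstrass theorem, it is dense in the even continuous functions. As $h$ is even and positive,
eq.~\ref{sw} implies that the even part of $\mu$ vanishes.

\section{Discussion of results}
Equation~\ref{main} turns electrically detected Rabi oscillation into a direct measurement of the pair ensemble. The analysis of
Ref.~\cite{source} distinguishes three limits of the coupling, and the later
treatments~\cite{Rajevac,Gliesche,Limes,Glenn1,Glenn2,Schooten,Moeser} calculate the signal of an ensemble that has to be specified beforehand.
Here, neither a coupling regime nor the form of the distribution is assumed, and correlations, such as one between $J$ and $D$, are part of the
result. Two coexisting processes with different pair parameters appear at different positions $(\omega,\lambda)$, from which eq.~\ref{inverse} gives
the couplings of each. Conventional double quantum and dressed spin ESR~\cite{Borbat,Wili} also measure couplings in disordered ensembles, but they
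aim at the dipolar frequency and rely on strong excitation. Equation~\ref{main} is exact at finite $B_1$.

The inversion is linear. Restriction to $|\tau_j|\le\tau_{\max}$ by a smooth window convolves $\tilde F$ with a kernel of width $1/\tau_{\max}$. By
eq.~\ref{inverse}, the derivatives of $J$ and $D$ with respect to the $\lambda_k$ are of order one as long as $\Delta$, $|J|$ and $|D|$ do not
greatly exceed $\Omega$. Both couplings are then resolved on the scale $1/\tau_{\max}$, even when they lie far below the inhomogeneous line width.
Equation~\ref{main} requires a homogeneous $B_1$ and a sequence that is short compared with the pair lifetimes. Beyond these conditions, we have
proved uniqueness but no bound on the amplification of noise.

The additional information costs signal. A resolved species of resonant pairs produces a peak of weight $hv_1v_2v_3/2$ per pair, the other half
appearing at the reversed position. For $|J|,|D|\ll\Delta$ and $\Omega=\sqrt2\Delta$, one has $v_k\approx1/3$ and
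$u(\tau)\approx[1+2\cos(\sqrt3\Delta\tau)]/3$ at short times. The choice $\sqrt3\Delta\tau_0=2\pi/3$ and $\sqrt3\Delta\tau_0'=\pi$ gives
$h\approx1/18$ and a weight of about $1/972$, compared with the maximum $1/2$ of eq.~\ref{rabi}. If the shots are distributed according to the
windows, each point of the spectrum is an average of the measured charges with factors of modulus one, so that detector noise averages as in an
ordinary measurement. The limit of a few hundred pairs in eight hours reported in Ref.~\cite{source} then suggests roughly $10^5$ pairs per
resolution element. This number is an extrapolation. For very strong exchange, $v_1v_2v_3$ falls like $J^{-4}$, so that in practice $\Omega$ should
be comparable to the largest of $\Delta$, $|J|$ and $|D|$.

The positions in the spectrum do not depend on the idealized readout of eq.~\ref{charge}. Let $\rho^S$ and $M$ each be any multiple of $\Pi$ plus
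any Hermitian operator on the states $T_0$ and $S$. This covers residual populations and unequal detection efficiencies. The amplitudes of steps (i)
and (iv) are then half the differences of the $ee$ and $oo$ elements of $U\rho^SU^\dagger$ and $U^\dagger MU$, respectively. They remain real, and
only the factor $h$ changes. Pairs generated after step (i) cannot undergo the transfer $K\to K^\dagger$ in step (ii) and drop out. Microwave induced
currents that do not depend on the pulse phases cancel as well, as in lock--in detected pEDMR~\cite{Hoehne}. Not covered are spin relaxation other
than by pair decay, hyperfine fields that change during the sequence, and unequal Rabi frequencies of the two partners.

\section{Summary}
A pEDMR sequence has been constructed whose Rabi spectrum gives the joint distribution of the Larmor frequencies and the exchange and dipolar
couplings of spin pairs in closed form, for arbitrary couplings and at one microwave power. Three segments of the Rabi pulse are necessary and
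sufficient for this. The common sign of the couplings is the only property hidden in an unpolarized ensemble, and it becomes accessible with spin
polarization. With more segments, the distribution remains unique in the presence of distributed recombination rates and microwave fields. An
experimental test, for instance at $\mathrm{P_b}$ centers, remains to be done.

\end{document}
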